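\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\phe}{\varphi}

\title[Toeplitz operators and level sets of the Bergman kernel]
{Toeplitz operators, Carleson measures and level sets of the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abate, Raissy and Saracco describing the finite positive
measures on a bounded strongly pseudoconvex domain $D\subset\subset\C^n$ whose Toeplitz operator
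is continuous, or compact, from the Bergman space $A^p(D)$ to $A^r(D)$, for $1<p<r<+\infty$.
Starting from the classical pointwise estimates of the Bergman kernel, we bound the volume of its
level sets. The gain in integrability then comes from an inequality between three positive numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\subset\C^n$ be a strongly pseudoconvex domain with $C^\infty$ boundary, $K$ its
Bergman kernel, $\nu$ the Lebesgue measure and $\delta$ the Euclidean distance from $\de D$. A
finite positive Borel measure $\mu$ on $D$ defines a \emph{Toeplitz operator}
\[
T_\mu f(z)=\int_D K(z,w)f(w)\,d\mu(w)\;.
\]
For $\mu=\nu$ this is the Bergman projection, which fixes square integrable holomorphic functions
and so cannot improve their integrability. \v Cu\v ckovi\'c and McNeal \cite{CMc} showed that an
improvement does occur for $\mu=\delta^\eta\nu$ with $\eta>0$, and asked whether their exponents
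were the best possible.

Abate, Raissy and Saracco \cite{ARS} settled the question by finding all the measures that produce
a given gain between the Bergman spaces $A^p(D)=L^p(D)\cap\mathcal{O}(D)$. Write $B(w,R)$ for the
open ball of center $w$ and radius $R>0$ for the Kobayashi distance; in the notation of \cite{ARS}
this is $B_D(w,\tanh R)$. We call $\mu$ \emph{$\theta$-Carleson at radius $R$} if the function
\begin{equation}
w\mapsto\frac{\mu\bigl(B(w,R)\bigr)}{\nu\bigl(B(w,R)\bigr)^\theta}
\label{eq:quot}
\end{equation}
is bounded on $D$, and \emph{vanishing $\theta$-Carleson at radius $R$} if it tends to $0$ as
$w\to\de D$. The purpose of this note is to give a simpler proof of their result:

\begin{theorem}[\textbf{\cite[Theorem 1.2]{ARS}}]
\label{th:main}
Let $\mu$ be a finite positive Borel measure on a smoothly bounded strongly pseudoconvex domain
$D\subset\subset\C^n$. For $1<p<r<+\infty$ put $\theta=1+\frac1p-\frac1r$. Then the following are
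equivalent:
\begin{itemize}
\item[(i)] $T_\mu$ is a continuous (respectively, compact) operator from $A^p(D)$ to $A^r(D)$;
\item[(ii)] $\mu$ is (respectively, vanishing) $\theta$-Carleson at some radius;
\item[(iii)] $\mu$ is (respectively, vanishing) $\theta$-Carleson at every radius.
\end{itemize}
\end{theorem}

We know of two earlier proofs. The one in \cite{ARS} builds on the geometric results of \cite{AS}.
It establishes weighted integral estimates for $K$, characterizes Carleson and vanishing Carleson
measures of weighted Bergman spaces by means of lattices and of the Berezin transform, and then
applies the H\"older and Minkowski inequalities with a suitably tuned auxiliary exponent. The
second, due to Abate, Mongodi and Raissy \cite{AMR} and modelled on work of Pau and Zhao \cite{PZ}
in the ball, gives a more general weighted theorem, which we do not reprove. It relies on the
weighted integral estimates, on the duality of Bergman spaces, and on the theory of skew Carleson
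measures of \cite{HLZ} and \cite{AR}. For the special measures $K(w,w)^{-\alpha}\,d\nu(w)$, Khanh,
Liu and Thuc \cite{KLT} treated continuity on several classes of finite type domains, combining
weighted integral estimates with a generalized Schur test.

The proof below needs no weighted integral estimates, lattices, duality of Bergman spaces,
interpolation, or $L^p$-continuity of the Bergman projection. Apart from textbook material, we
quote only the pointwise estimates of H\"ormander and Fefferman (Theorem~\ref{th:HF}), which
underlie the earlier proofs as well. Even the facts about Kobayashi balls are deduced from them.

Here is the idea. Put $V=\delta^{n+1}$ and $\alpha=\frac1p-\frac1r$, and let $\hat\mu$ be the
function \eqref{eq:quot}. Fefferman's estimate gives
\[
|K(z,w)|\le\frac{C}{V(w)}\qquad\text{and}\qquad
\nu\bigl(\{z\in D : |K(z,w)|>\lambda\}\bigr)\le\frac{C}{\lambda}\;.
\]
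The submean property lets us replace $\mu$ by $\hat\mu V^\alpha\nu$. By the first inequality, the
weight $V^\alpha$ can then be absorbed in the kernel, leaving $|K|^{1-\alpha}$. By the second,
$|K|^{1-\alpha}$ behaves like a Riesz potential, and maps $L^p(D)$ into $L^r(D)$. Hence
\[
\|T_\mu f\|_r\le C\|\hat\mu f\|_p\;,
\]
which accounts for both continuity and compactness. For the converse we evaluate
$T_\mu K(\cdot,w)$ at $w$.

The individual tools have precedents. Proposition~\ref{th:young} is a case of the classical weak
Young inequality (see \cite[Theorem 6.36]{Fo}), and Ding and Wang \cite{DW} used weak type bounds
of this kind to study the kernels $|1-\langle z,w\rangle|^{-s}$ in the ball. Our proof of it is a
pointwise variant of the layer cake argument of Lieb and Loss \cite[Section 4.3]{LL}. The use of
Tonelli's theorem in Lemma~\ref{th:average} goes back to Luecking \cite{Lu}, and testing on kernel
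functions is the usual route to necessity, as in \cite{ARS} and \cite{PZ}. The conclusions of
Section~2 are essentially known (see \cite{Li} and \cite{AS}). What we contribute is the reduction
of Theorem~\ref{th:main} to the two unweighted inequalities displayed above, and a short path
through all the steps.

\smallskip
Section~2 contains what we need about the Bergman kernel and Kobayashi balls, and Section~3 two
lemmas on $\theta$-Carleson measures. In Section~4 we prove Theorem~\ref{th:main}, and recover the
sharp exponents for the operators of \v Cu\v ckovi\'c and McNeal.

\section{Preliminaries}

From now on $D$ is as in Theorem~\ref{th:main}. We adopt these conventions:
\begin{itemize}
\item $X\preceq Y$ means $X\le CY$, where $C$ may depend on $D$ and on the exponents and radii
involved, but not on points, functions, measures, or the levels $t$, $\lambda$, $a$ below; and
$X\approx Y$ means $X\preceq Y\preceq X$;
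\item $V=\delta^{n+1}$, and $\|\cdot\|_q$ is the norm of $L^q(D)=L^q(D,\nu)$;
\item $K_w=K(\cdot,w)$, so that $K_w$ is holomorphic and $K(w,z)=\overline{K_w(z)}$;
\item $\rho\in C^\infty(\C^n)$ is a fixed defining function for $D=\{\rho<0\}$, with positive
definite Levi form on $\de D$; in particular $|\rho|\approx\delta$ on $D$;
\item $\ell_w(v)=\sum_{j=1}^n\frac{\de\rho}{\de z_j}(w)v_j$ for $w\in D$ and $v\in\C^n$;
\item $k_D$ is the Kobayashi distance, normalized so that $\tanh k_\Delta(0,\zeta)=|\zeta|$ in the
unit disk $\Delta$.
\end{itemize}

We use only the formal properties of $k_D$ (see \cite{K}): it is continuous, it is not increased by
holomorphic maps, and it is a length distance. The last property implies that, for $R_1,R_2>0$,
\begin{equation}
B(w,R_1+R_2)=\bigcup_{z\in B(w,R_1)}B(z,R_2)\;.
\label{eq:length}
\end{equation}

The following classical theorem is our only use of strong pseudoconvexity. The first estimate is
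due to H\"ormander \cite[Theorem 3.5.1]{Ho}. The second comes from Fefferman's expansion \cite{F}
and Kerzman's theorem \cite{Ke}; it can be found in this global form in \cite[Section 2]{DGW}.

\begin{theorem}
\label{th:HF}
For all $z$, $w\in D$ we have $K(w,w)\succeq 1/V(w)$ and
\begin{equation}
|K(z,w)|\preceq\bigl(|\rho(w)|+|\ell_w(z-w)|+|z-w|^2\bigr)^{-(n+1)}\;.
\label{eq:F}
\end{equation}
\end{theorem}

For $w\in D$ and $t>0$ consider the set
\[
Q(w,t)=\{v\in\C^n : |\ell_w(v)|<t,\ |v|^2<t\}\;.
\]
After a unitary change of coordinates $\ell_w(v)=gv_1$, where $g=g(w)\ge0$ is the norm of $\ell_w$.
Then $\frac12P\subset Q(w,t)\subset P$, where $P$ is the product of the disk of radius
$t/\max\{g,\sqrt t\}$ and the ball of radius $\sqrt t$ in $\C^{n-1}$. So
$\nu\bigl(Q(w,t)\bigr)\approx t^{n+1}/\max\{g^2,t\}$. Since $\max\{g^2,|\rho|\}$ is continuous and
positive on $\overline D$, we get
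\begin{equation}
\nu\bigl(Q(w,t)\bigr)\succeq t^{n+1}\ \text{ if }t\le1\;,\qquad
\nu\bigl(Q(w,t)\bigr)\preceq t^{n+1}\ \text{ if }t\ge|\rho(w)|\;.
\label{eq:vol}
\end{equation}
The lower bound gives a submean inequality, and the upper bound controls the level sets of $K$.

\begin{lemma}
\label{th:mean}
Let $R>0$ and $1\le q<+\infty$. For all $h\in\mathcal{O}(D)$ and $w\in D$ we have
\[
|h(w)|^q\preceq\frac{1}{V(w)}\int_{B(w,R)}|h|^q\,d\nu\;.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\rho(w+v)\le\rho(w)+2|\ell_w(v)|+M|v|^2$ for $w\in D$ and $|v|\le1$, with $M$
independent of $w$. So we can fix $c>0$, independent of $w$, such that $t=c|\rho(w)|$ satisfies
$t\le1$ and $w+Q(w,t)\subset D$. For $v\in Q(w,t)$ the map $\zeta\mapsto w+\zeta v$ then sends
$\Delta$ into $D$. Therefore the set $E=\tanh(R/2)\,Q(w,t)$ satisfies $w+E\subset B(w,R)$, and
$\nu(E)\succeq V(w)$ by \eqref{eq:vol}. For $v\in E$, subharmonicity gives
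\[
|h(w)|^q\le\frac1{2\pi}\int_0^{2\pi}|h(w+e^{is}v)|^q\,ds\;.
\]
Integrating over the rotation invariant set $E$ we obtain
$\nu(E)|h(w)|^q\le\int_{w+E}|h|^q\,d\nu$.
\end{proof}

\begin{lemma}
\label{th:kernel}
There is $R_0>0$ such that for all $z$, $w\in D$:
\begin{itemize}
\item[(i)] $|K(z,w)|\preceq 1/V(w)$;
\item[(ii)] $\nu\bigl(\{|K_w|>\lambda\}\bigr)\preceq1/\lambda$ for all $\lambda>0$;
\item[(iii)] $\|K_w\|_p\preceq V(w)^{\frac1p-1}$ for $1<p<+\infty$;
\item[(iv)] $|K(z,w)|\succeq1/V(w)$ if $k_D(z,w)<R_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:F} there is $C>0$ such that $|K_w|<C/V(w)$, which is (i).

(ii) If $|K_w(z)|>\lambda$, then the sum in \eqref{eq:F} is less than
$t=(C'/\lambda)^{1/(n+1)}$, where $C'$ is the constant in \eqref{eq:F}. Thus either the level set is
empty, or $t>|\rho(w)|$ and the level set lies in $w+Q(w,t)$. Now apply \eqref{eq:vol}.

(iii) By (i) and (ii),
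\[
\|K_w\|_p^p=p\int_0^{C/V(w)}\lambda^{p-1}\nu\bigl(\{|K_w|>\lambda\}\bigr)\,d\lambda
\preceq V(w)^{1-p}\;.
\]

(iv) The function $h=V(w)K_w/C$ maps $D$ into $\Delta$, and by Theorem~\ref{th:HF} we have
$h(w)\ge c$ for some $c>0$ independent of $w$. Since $h$ does not increase the Kobayashi distance,
$|h(z)-h(w)|\le2\tanh k_D(z,w)\le 2k_D(z,w)$. So $|h|\ge c/2$ on $B(w,c/4)$, and we take $R_0=c/4$.
\end{proof}

We keep this $R_0$ for the rest of the paper. The next lemma handles balls of any radius.

\begin{lemma}
\label{th:balls}
For every $R>0$ there is an integer $N_R$ such that for all $w\in D$:
\begin{itemize}
\item[(i)] $V(z)\approx V(w)$ for $z\in B(w,R)$;
\item[(ii)] $B(w,R)$ is covered by at most $N_R$ balls of radius $R_0$ with centers in
$B(w,R+R_0)$;
\item[(iii)] $\nu\bigl(B(w,R)\bigr)\approx V(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k_D(z,w)<R_0$, then $1/V(w)\preceq|K(z,w)|=|K(w,z)|\preceq1/V(z)$ by Lemma~\ref{th:kernel},
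and the roles of $z$ and $w$ can be exchanged. This proves (i) for $R=R_0$, and hence for every $R$
by \eqref{eq:length}.

Lemma~\ref{th:mean} with $h\equiv1$ gives $\nu\bigl(B(w,R)\bigr)\succeq V(w)$ for every $R$, while
parts (ii) and (iv) of Lemma~\ref{th:kernel} give $\nu\bigl(B(w,R_0)\bigr)\preceq V(w)$. Put
$\eps=R_0/3$. Given points of $B(w,2\eps)$ at mutual distance at least $\eps$, the balls of radius
$\eps/2$ around them are disjoint, lie in $B(w,R_0)$, and have volume $\succeq V(w)$. So there are
at most $N$ such points, with $N$ independent of $w$. Choosing a maximal family, we see that any
ball of radius $2\eps$ is covered by at most $N$ balls of radius $\eps$.

If some balls of radius $\eps$ cover $B(w,j\eps)$, then by \eqref{eq:length} the concentric balls of
radius $2\eps$ cover $B\bigl(w,(j+1)\eps\bigr)$. By induction, $B(w,j\eps)$ is covered by at most
$N^{j-1}$ balls of radius $\eps$. Taking $j\ge R/\eps$ and discarding the balls that miss $B(w,R)$
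we get (ii). The upper bound in (iii) now follows from (i), (ii) and the case $R=R_0$.
\end{proof}

\section{$\theta$-Carleson measures}

In this section $\mu$ is a finite positive Borel measure on $D$, and $\theta>0$ is fixed.

\begin{definition}
For $R>0$ and $w\in D$ we set $\hat\mu_R(w)=\mu\bigl(B(w,R)\bigr)/V(w)^\theta$.
\end{definition}

By Lemma~\ref{th:balls}.(iii), $\hat\mu_R$ is comparable to the function \eqref{eq:quot}. So $\mu$
is $\theta$-Carleson at radius $R$ exactly when $\hat\mu_R$ is bounded, and it is vanishing
$\theta$-Carleson at radius $R$ exactly when $\hat\mu_R\to0$ at $\de D$. The second condition
implies the first, because $\hat\mu_R\le\mu(D)/V^\theta$ is bounded on compact sets.

\begin{lemma}
\label{th:radius}
If $\hat\mu_{R_0}$ is bounded (respectively, tends to $0$ at $\de D$), then so is (respectively, so
does) $\hat\mu_R$ for every $R>0$.
\end{lemma}

\begin{proof}
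Lemma~\ref{th:balls} yields $\hat\mu_R(w)\preceq\sup\{\hat\mu_{R_0}(z): z\in B(w,R+R_0)\}$, and
also $\delta(z)\preceq\delta(w)$ for all these $z$.
\end{proof}

\begin{lemma}
\label{th:average}
For every $R>0$ and $h\in\mathcal{O}(D)$ we have
\[
\int_D|h|\,d\mu\preceq\int_D|h|\,\hat\mu_R\,V^{\theta-1}\,d\nu\;.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{th:mean}, Lemma~\ref{th:balls}.(i) and Tonelli's theorem give
\[
\int_D|h|\,d\mu\preceq\int_D\int_{B(w,R)}\frac{|h(z)|}{V(z)}\,d\nu(z)\,d\mu(w)
=\int_D|h(z)|\,\frac{\mu\bigl(B(z,R)\bigr)}{V(z)}\,d\nu(z)\;.\qedhere
\]
\end{proof}

\section{Toeplitz operators}

Fix $1<p<r<+\infty$, and put $\alpha=\frac1p-\frac1r$ and $\theta=1+\alpha$. Set also
\[
\eps=\min\Bigl\{1-\frac1p,\ \frac1r,\ \alpha\Bigr\}>0\;,\qquad
\omega(t)=\min\{t,1/t\}^\eps\quad(t>0)\;,\qquad\omega(0)=0\;.
\]
The gain in integrability rests on the following remark.

\begin{lemma}
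\label{th:three}
For all $a$, $b$, $c>0$ we have
\[
a^{\frac1p}\,b^{1-\frac1r}\,c^{1-\alpha}\le ab+ac\,\omega(c/a)+bc\,\omega(c/b)\;.
\]
\end{lemma}

\begin{proof}
The left-hand side is $abc/G$, where $G=a^{1-\frac1p}b^{\frac1r}c^\alpha$. The three exponents in
$G$ add up to $1$, and each is at least $\eps$. If $c$ is the smallest of $a$, $b$, $c$, then
$G\ge c$, and so $abc/G\le ab$. If $b$ is the smallest, then
\[
\frac Gb=\Bigl(\frac ab\Bigr)^{1-\frac1p}\Bigl(\frac cb\Bigr)^{\alpha}
\ge\Bigl(\frac{\max\{a,c\}}{b}\Bigr)^\eps\ge\frac1{\omega(c/a)}\;,
\]
and so $abc/G\le ac\,\omega(c/a)$. If $a$ is the smallest, the same computation gives
$abc/G\le bc\,\omega(c/b)$.
\end{proof}

\begin{proposition}
\label{th:young}
For nonnegative $\phe\in L^p(D)$ put $I\phe(z)=\int_D|K(z,w)|^{1-\alpha}\phe(w)\,d\nu(w)$. Then
$\|I\phe\|_r\preceq\|\phe\|_p$.
\end{proposition}

\begin{proof}
Let $a>0$ and $j\in\mathbb{Z}$. By Lemma~\ref{th:kernel}.(ii), the set where
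$2^ja<|K_w|\le2^{j+1}a$ has volume $\preceq1/(2^ja)$. On this set
$|K_w|\,\omega(|K_w|/a)\preceq2^ja\,2^{-\eps|j|}$. Summing over $j$ we obtain, uniformly in $a$ and
$w$,
\begin{equation}
\int_D|K_w|\,\omega\bigl(|K_w|/a\bigr)\,d\nu\preceq1\;.
\label{eq:dyadic}
\end{equation}
Let $r'$ be the conjugate exponent of $r$. It suffices to show that
\[
\int_D\int_D\phe(w)\,\psi(z)\,|K(z,w)|^{1-\alpha}\,d\nu(w)\,d\nu(z)\preceq1
\]
whenever $\phe$, $\psi\ge0$ and $\|\phe\|_p=\|\psi\|_{r'}=1$. Where the integrand is not zero, apply
Lemma~\ref{th:three} with $a=\phe(w)^p$, $b=\psi(z)^{r'}$ and $c=|K(z,w)|$. The term $ab$
contributes at most $1$. Integrating the term $ac\,\omega(c/a)$ first in $z$, we see from
\eqref{eq:dyadic} that it contributes $\preceq\int_D\phe^p\,d\nu=1$. Since $|K|$ is symmetric, the
term $bc\,\omega(c/b)$ is bounded in the same way, integrating first in $w$.
\end{proof}

We can now estimate $T_\mu$ from above and from below. Note first that $K$ is bounded on
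$L\times D$ for every compact $L\subset D$, by Lemma~\ref{th:kernel}.(i) and symmetry. Hence if
$f\in L^1(\mu)$ the integral defining $T_\mu f$ converges absolutely, and $T_\mu f$ is holomorphic.

\begin{theorem}
\label{th:upper}
Let $\mu$ be a finite positive Borel measure on $D$, and $R>0$. If $f\in\mathcal{O}(D)$ and
$\hat\mu_Rf\in L^p(D)$, then $f\in L^1(\mu)$, $T_\mu f\in A^r(D)$, and
\[
\|T_\mu f\|_r\preceq\|\hat\mu_Rf\|_p\;.
\]
\end{theorem}

\begin{proof}
Since $V^\alpha$ is bounded and $L^p(D)\subset L^1(D)$, Lemma~\ref{th:average} shows that
$f\in L^1(\mu)$. Applying the same lemma to $h=K_zf$, and then Lemma~\ref{th:kernel}.(i), we get
\[
|T_\mu f(z)|\le\int_D|K_zf|\,d\mu
\preceq\int_D|K(z,w)|\,V(w)^\alpha\,\hat\mu_R(w)|f(w)|\,d\nu(w)
\preceq I\bigl(\hat\mu_R|f|\bigr)(z)\;.
\]
The assertion follows from Proposition~\ref{th:young}.
\end{proof}

\begin{theorem}
\label{th:lower}
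Let $\mu$ be a finite positive Borel measure on $D$. For $w\in D$ put
$f_w=V(w)^{1-\frac1p}K_w$. Then $\|f_w\|_p\preceq1$, and
\[
\hat\mu_{R_0}(w)^r\preceq\int_{B(w,R_0)}|T_\mu f_w|^r\,d\nu\;.
\]
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{th:kernel}.(iii). The function $f_w$ is bounded, so $T_\mu f_w$ is
holomorphic, and Lemma~\ref{th:kernel}.(iv) gives
\[
T_\mu f_w(w)=V(w)^{1-\frac1p}\int_D|K_w|^2\,d\mu
\succeq V(w)^{-1-\frac1p}\mu\bigl(B(w,R_0)\bigr)=V(w)^{-\frac1r}\hat\mu_{R_0}(w)\;.
\]
Now apply Lemma~\ref{th:mean} to $h=T_\mu f_w$ with $q=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(iii)$\Longrightarrow$(ii) is trivial.
\smallbreak

(ii)$\Longrightarrow$(i). If $\hat\mu_R$ is bounded, then $T_\mu\colon A^p(D)\to A^r(D)$ is well
defined and continuous by Theorem~\ref{th:upper}. Suppose moreover that $\hat\mu_R\to0$ at $\de D$,
and take a sequence $\{f_j\}$ in the unit ball of $A^p(D)$. It is locally bounded by
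Lemma~\ref{th:mean}. By Montel's theorem we may assume that it converges locally uniformly to some
$f\in\mathcal{O}(D)$, and $\|f\|_p\le1$ by Fatou's lemma. For every compact $L\subset D$,
Theorem~\ref{th:upper} gives
\[
\limsup_{j\to\infty}\|T_\mu f_j-T_\mu f\|_r
\preceq\limsup_{j\to\infty}\|\hat\mu_R(f_j-f)\|_p\le2\sup_{D\setminus L}\hat\mu_R\;.
\]
The right-hand side can be made arbitrarily small, and so $T_\mu$ is compact.
\smallbreak

(i)$\Longrightarrow$(iii). If $T_\mu$ is continuous, then $\hat\mu_{R_0}$ is bounded by
Theorem~\ref{th:lower}. If $T_\mu$ is compact, then $S=\{T_\mu f_w: w\in D\}$ is totally bounded in
$L^r(D)$. Approximating $S$ by finite subsets, we see that $\int_E|h|^r\,d\nu\to0$ as $\nu(E)\to0$,
uniformly for $h\in S$. Since $\nu\bigl(B(w,R_0)\bigr)\preceq V(w)$, Theorem~\ref{th:lower} shows
that $\hat\mu_{R_0}(w)\to0$ as $w\to\de D$. In both cases Lemma~\ref{th:radius} extends the
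conclusion to every radius.
\end{proof}

\begin{remark}
The proof also shows that the norm of $T_\mu\colon A^p(D)\to A^r(D)$ is comparable to
$\sup_D\hat\mu_R$, with constants independent of $\mu$. Furthermore, if $\mu$ is $\tau$-Carleson at
radius $R$ for some real $\tau$, then $\hat\mu_R\preceq V^{\tau-\theta}$, and Theorem~\ref{th:upper}
becomes
\[
\|T_\mu f\|_r^p\preceq\int_D|f|^p\,\delta^{(n+1)p\left(\tau-1+\frac1r-\frac1p\right)}\,d\nu\;,
\]
with a constant now depending on $\mu$. For $p<r$ this is the weighted estimate of
\cite[Theorem 5.2.(i)--(ii)]{ARS}, with no further restriction on $\tau$ or $r$.
\end{remark}

Finally, we return to the question of \v Cu\v ckovi\'c and McNeal.

\begin{corollary}[\textbf{\cite{CMc}, \cite{ARS}}]
Let $1<p<r<+\infty$ and $\eta\ge0$. Then $T_{\delta^\eta\nu}$ maps $L^p(D)$ continuously into
$L^r(D)$ if and only if $\eta\ge(n+1)\bigl(\frac1p-\frac1r\bigr)$.
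\end{corollary}

\begin{proof}
If $\eta\ge(n+1)\alpha$, then $|K(z,w)|\,\delta(w)^\eta\preceq|K(z,w)|^{1-\alpha}$ by
Lemma~\ref{th:kernel}.(i), and Proposition~\ref{th:young} applies. Conversely, for
$\mu=\delta^\eta\nu$ Lemma~\ref{th:balls} gives $\hat\mu_R\approx\delta^{\eta-(n+1)\alpha}$, and if
$T_\mu$ is continuous this function is bounded by Theorem~\ref{th:main}.
\end{proof}

\end{document}
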